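\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\CH}{CH}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
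\newcommand{\calM}{\mathcal{M}}
\newcommand{\calY}{\mathcal{Y}}

\begin{document}

\title[Divisors on the moduli space of cubic threefolds]{Effective and moving divisors on the moduli space of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the effective cone and the moving cone of the ball quotient model of the moduli space of cubic threefolds. The effective cone is spanned by the nodal and the chordal Heegner divisors. In terms of geometric invariant theory (GIT), an invariant of degree $d$ of cubic forms in five variables vanishes to order at most $11d/40$ at the chordal cubic, with equality only for powers of the discriminant. For invariants prime to the discriminant the sharp bound is $9d/34$. Both bounds follow from an inequality for the multiplicity of a divisor on $\calM_4$ along the hyperelliptic locus.
\end{abstract}

\maketitle

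\section{Introduction}
The cones of effective and of moving divisors govern the rational contractions of a moduli space, and they are known in few cases. When the moduli space is an arithmetic quotient of a ball or of a type IV domain, the Heegner divisors are natural candidates for the extremal effective divisors. Peterson \cite[Question 3.19]{Pet15} asked whether they generate the effective cone of the moduli space of $K3$ surfaces. Bruinier and M\"oller \cite{BM19} proved that the cone they span is polyhedral, and Barros, Flapan and Zuffetti \cite{BFZ25} gave criteria for a Heegner divisor to be extremal. Barros, He and Kiefer \cite{BHK26} posed the problem of determining the effective cone when the Picard rank is two, and they bounded it for cubic fourfolds. These works concern type IV domains. In this article we solve the corresponding problem for the ball quotient that parametrizes cubic threefolds, and we also find its moving cone.

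The moduli space of cubic threefolds has a GIT model, described by Allcock \cite{All03}, and a Hodge theoretic model $\calM=\bB^{10}/\Gamma$, due to Allcock, Carlson and Toledo \cite{ACT11} and to Looijenga and Swierstra \cite{LS07}. The variety $\calM$ has Picard rank two and carries two distinguished Heegner divisors. The divisor $D_n$ parametrizes nodal cubics. The divisor $D_h$ is contracted in the GIT model to the \emph{chordal cubic}, the secant variety of a rational normal quartic. Hence $D_h$ spans one edge of the effective cone, and the GIT polarization spans one edge of the moving cone. The relation between this polarization and the automorphic one was worked out by Casalaina-Martin and Laza \cite{CML09}. To our knowledge, the other edge of each cone was not known.

\begin{theorem}[Theorems \ref{thm:eff} and \ref{thm:mov}]\label{thm:intro1}
The effective cone of $\calM$ is spanned by $D_n$ and $D_h$, and no multiple of $D_n$ moves. The moving cone of $\calM$ is spanned by $D_n+22D_h$ and $17D_n+14D_h$.
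\end{theorem}

Comparing the two models turns this into a statement of classical invariant theory. Let $\Delta$ be the discriminant of cubic forms in five variables. It is irreducible of degree $80$.

\begin{theorem}[Theorem \ref{thm:invariants} and Proposition \ref{prop:sharp}]\label{thm:intro2}
Let $I$ be a non-zero $\SL_5$-invariant of degree $d$ of cubic forms in five variables, and let $m$ be its order of vanishing at the chordal cubic. Then $m\leqslant 11d/40$, with equality if and only if $I$ is a constant times a power of $\Delta$. If $\Delta$ does not divide $I$, then $m\leqslant 9d/34$, and equality holds for some such $I$ of positive degree.
\end{theorem}

To prove the bounds we restrict $I$ to nodal cubics. Projection from the node associates to such a cubic a canonical curve of genus $4$, so $I$ defines an effective divisor on $\calM_4$. We show in Section \ref{sec:GIT} that this divisor has class $\frac{9d}{5}\lambda$ and multiplicity at least $2m$ along the hyperelliptic locus $\calH$. It remains to bound such multiplicities, which we do in Section \ref{sec:M4}.

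\begin{theorem}[Theorem \ref{thm:M4}]\label{thm:intro3}
An effective divisor of class $a\lambda$ on $\calM_4$ has multiplicity at most $5a/17$ along $\calH$. Equality holds only for multiples of the divisor of curves with a vanishing thetanull.
\end{theorem}

If $\calM_4$ contained a suitable complete surface, one could prove this by intersecting curves on that surface. No complete surface in $\calM_4$ is known. We use in its place the class $\lambda_4\lambda_3$, which vanishes on the boundary by an observation of Faber \cite{Fab99} and is non-negative on effective cycles. The sharpness of $9/34$ comes from the ball quotient. In Section \ref{sec:ball} we obtain an extremal invariant from a Poincar\'e series of the kind used by Looijenga \cite{Loo03}.

We end with some remarks on related work. The model for Theorem \ref{thm:intro1} is the case of plane quartics. There the Torelli map contracts the nodal divisor, which is therefore extremal. For cubic threefolds the intermediate Jacobian map does not contract $D_n$, so this argument is not available. The correspondence between nodal cubic threefolds and curves of genus $4$, including the role of the chordal cubic, was studied from the point of view of GIT by Casalaina-Martin, Jensen and Laza \cite{CMJL12}, and Section \ref{sec:GIT} builds on their picture. We do not settle Peterson's question for $K3$ surfaces. We work over $\bC$, and all Chow groups have rational coefficients.

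\section{Divisors on the moduli space of curves of genus four}\label{sec:M4}

\subsection{The thetanull divisor and the hyperelliptic locus}

\begin{notation}
Let $\calM_4$ be the moduli stack of smooth curves of genus $4$. We write $\lambda_i$ for the Chern classes of the Hodge bundle and set $\lambda=\lambda_1$. Then $\Pic(\calM_4)_\bQ=\bQ\lambda$ by \cite{Har83}. The hyperelliptic locus $\calH\subset\calM_4$ is smooth and irreducible of codimension $2$. We denote by $\widehat{\calM}_4$ the blow-up along $\calH$ and by $\calE\to\calH$ its exceptional divisor, a $\bP^1$-bundle. For a divisor $D$ on $\calM_4$, the multiplicity $\mult_{\calH}D$ is the coefficient of $\calE$ in the pullback of $D$.
\end{notation}

A \emph{vanishing thetanull} is an effective even theta characteristic. In genus $4$ it has $h^0=2$, by Clifford's theorem. A non-hyperelliptic curve has a vanishing thetanull if and only if the quadric containing its canonical model is singular, and then it has exactly one. A hyperelliptic curve has ten, namely $g^1_2+p_i$ where $p_1,\ldots,p_{10}$ are the Weierstrass points. Let $\Theta\subset\calM_4$ be the reduced divisor of curves with a vanishing thetanull, and let $\widehat\Theta\subset\widehat{\calM}_4$ be its strict transform. By \cite{Tei88}, the divisor $\Theta$ is irreducible and
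\begin{equation}\label{eq:theta}
[\Theta]=34\lambda .
\end{equation}

We also use the following description of its branches \cite{Nag90}. Let $\vartheta$ be a theta characteristic on a curve $Y$ such that $H^0(Y,\vartheta)$ has a basis $\sigma_0,\sigma_1$. In the deformation space of $Y$, the locus where $\vartheta$ remains effective is a smooth hypersurface. Its conormal line is spanned by $\sigma_0\,d\sigma_1-\sigma_1\,d\sigma_0\in H^0(Y,2K_Y)$.

The next two lemmas are known. We include the short proofs to fix the normalizations.

\begin{lemma}\label{lem:branches}
At each point of $\calH$, the divisor $\Theta$ consists of ten smooth branches containing $\calH$, any two of which are transversal. In particular $\mult_{\calH}\Theta=10$, and $\widehat\Theta\cap\calE\to\calH$ is the cover of degree $10$ given by the choice of a Weierstrass point.
\end{lemma}
\begin{proof}
Write the curve as $y^2=\prod_{i=1}^{10}(s-s_i)$. The sections of $g^1_2+p_i$ have a basis $\sigma,s\sigma$ with $\sigma^2=(s-s_i)\,ds/y$. The corresponding branch therefore has conormal vector $(s-s_i)\,ds^2/y$. No two of these ten vectors are proportional.
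\end{proof}

\begin{lemma}\label{lem:classH}
In $\CH^2(\calM_4)$ we have $[\calH]=\frac{51}{4}\lambda^2$.
\end{lemma}
\begin{proof}
We pull back to the finite \'etale cover of $\calM_4$ given by a level $(4,8)$ structure. There, the square of each of the $136$ even theta constants is a section of $\lambda$. Let $\Theta_1,\ldots,\Theta_{136}$ be their reduced zero loci, so that $\Theta$ pulls back to $\sum\Theta_i$. Since $\Theta$ is irreducible, the deck group permutes the components of $\sum\Theta_i$ transitively. Hence the theta constants vanish to the same order along all components of their zero loci. The classes $[\Theta_i]$ are therefore equal, and \eqref{eq:theta} gives $[\Theta_i]=\lambda/4$.

Two distinct divisors $\Theta_i$ and $\Theta_j$ meet only over $\calH$. By Lemma \ref{lem:branches},
\[
\binom{10}{2}[\calH]=\sum_{i<j}\Theta_i\cdot\Theta_j=\binom{136}{2}\frac{\lambda^2}{16}.
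\]
The lemma follows, since $9180/(16\cdot45)=51/4$.
\end{proof}

\subsection{Multiplicities along the hyperelliptic locus}

\begin{lemma}\label{lem:positive}
If $c\lambda^2$ is the class of an effective cycle on $\calM_4$, then $c\geqslant0$.
\end{lemma}
\begin{proof}
The class $\lambda_4\lambda_3$ has degree $7$ on the $9$-dimensional stack $\overline{\calM}_4$, and it restricts to zero on every boundary divisor \cite{Fab99}. Thus
\[
\varepsilon(Z)=\int_{\overline Z}\lambda_4\lambda_3
\]
is a well-defined linear form on $\CH^2(\calM_4)$. The Hodge bundle on $\overline{\calM}_4$ is nef by Fujita's theorem \cite{Fuj78}. A monomial in the Chern classes of a nef bundle has non-negative degree on every subvariety of the appropriate dimension \cite[\S2]{DPS94}. We apply this on a finite cover of $\overline{\calM}_4$ by a projective variety, and conclude that $\varepsilon$ is non-negative on effective cycles.

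Finally, Mumford's relations $\lambda^2=2\lambda_2$ and $\lambda_3^2=2\lambda_2\lambda_4$, together with the evaluation of $\int\lambda_{g-1}^3$ in \cite{FP00}, give
\[
\varepsilon(\lambda^2)=\int_{\overline{\calM}_4}\lambda_3^3=\frac{|B_8|}{8}\cdot\frac{|B_6|}{6}\cdot\frac{1}{6!}>0,
\]
where $B_i$ are the Bernoulli numbers.
\end{proof}

\begin{theorem}\label{thm:M4}
Let $D$ be an effective divisor of class $a\lambda$ on $\calM_4$.
\begin{enumerate}
\item If $\Theta$ is not a component of $D$, then $\mult_{\calH}D\leqslant 4a/15$.
\item In general $\mult_{\calH}D\leqslant 5a/17$, with equality if and only if $D$ is a multiple of $\Theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1) the divisors $D$ and $\Theta$ intersect properly on the smooth stack $\calM_4$. Their intersection multiplicity along $\calH$ is at least the product of their multiplicities. By Lemma \ref{lem:branches}, the cycle $D\cdot\Theta-10(\mult_{\calH}D)\,\calH$ is effective. By \eqref{eq:theta} and Lemma \ref{lem:classH} its class is
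\[
\Big(34a-\frac{255}{2}\mult_{\calH}D\Big)\lambda^2 .
\]
Lemma \ref{lem:positive} now gives (1).

For (2), write $D=c\Theta+D'$, where $D'$ does not contain $\Theta$ and has class $a'\lambda$. Then $a=34c+a'$, and $a'\geqslant0$ by (1). Since $4/15<5/17$,
\[
\mult_{\calH}D\leqslant 10c+\frac{4a'}{15}\leqslant\frac{5}{17}(34c+a'),
\]
and equality forces $a'=0$. In that case a multiple of $D'$ is the divisor of a regular function on $\calM_4$. Such a function is constant, because the boundary of the Satake compactification has codimension $2$. Hence $D'=0$. The converse is clear.
\end{proof}

\section{Invariants of cubic threefolds}\label{sec:GIT}

\subsection{The chordal cubic}
Let $V$ be the space of cubic forms in $x_0,\ldots,x_4$. The chordal cubic is defined by
\[
F_c=\det\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\\x_2&x_3&x_4\end{pmatrix}=x_0Q_0+C_0,
\]
where
\[
Q_0=x_2x_4-x_3^2,\qquad C_0=-x_1^2x_4+2x_1x_2x_3-x_2^3 .
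\]
Its singular locus is the rational normal quartic $R=\{(a^4:a^3b:a^2b^2:ab^3:b^4)\}$, and its stabilizer in $\PGL_5$ is $\PGL_2$. Restriction to $R$ identifies the normal space to its orbit with the space of binary forms of degree $12$ (see \cite{Col82,ACT11}).

\begin{notation}
An \emph{invariant} is a non-zero homogeneous $\SL_5$-invariant polynomial $I$ on $V$. We write $m(I)$ for its order of vanishing at $F_c$. Thus
\[
I(F_c+uG)=u^{m(I)}\,\mathrm{in}(I)(G)+O(u^{m(I)+1}),
\]
where the \emph{leading form} $\mathrm{in}(I)$ is a non-zero form of degree $m(I)$ on $V$. The multiplicity of $I$ is constant along the orbit of $F_c$, so $\mathrm{in}(I)(G)$ depends only on the binary form $G|_R$.
\end{notation}

The following fact is known (cf. \cite{ACT11,CML09}).

\begin{lemma}\label{lem:22}
Up to a constant, $\mathrm{in}(\Delta)(G)$ is the discriminant of $G|_R$. In particular $m(\Delta)=22$.
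\end{lemma}
\begin{proof}
Write $\Delta(F_c+uG)=u^{m(\Delta)}\Phi(u,G)$. The map $(u,G)\mapsto F_c+uG$ is a submersion for $u\neq0$, so $\Phi$ is a reduced polynomial. It is not divisible by $u$.

For small $u$, all singular points of $F_c+uG$ are close to $R$. Since $Q_0$ has rank $3$, near each point of $R$ there are coordinates $(s,v_1,v_2,v_3)$ in which $F_c=v_1^2+v_2^2+v_3^2$. For fixed $s$, the function $F_c+uG$ has a unique critical point near $v=0$. Its critical value is $u\,g_u(s)$, where $g_u=G|_R+O(u)$. So for small $u\ne0$ the cubic is singular if and only if $g_u$ has a multiple zero.

It follows that $\Phi(0,G)\neq0$ if $G|_R$ has distinct roots. If $G|_R$ has one double root and no other multiple root, then near $(0,G)$ the function $\Phi$ is a unit times the critical value of $g_u$ near that root. For $u=0$, this critical value is a reduced local equation of the binary discriminant. Hence $\Phi(0,G)$ and the discriminant of $G|_R$ have the same divisor. The latter has degree $22$.
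\end{proof}

\subsection{Nodal cubics near the chordal cubic}
A cubic form singular at $p=(1:0:0:0:0)\in R$ can be written as $x_0Q+C$, where $Q$ and $C$ are forms of degrees $2$ and $3$ in $x_1,\ldots,x_4$. Let $U$ be the set of pairs $(Q,C)$ for which $Y=\{Q=C=0\}\subset\bP^3$ is a smooth curve. Then $Y$ is a canonical curve of genus $4$, and $U\to\calM_4\setminus\calH$ is smooth and surjective. With $\Omega$ the standard projective volume form on $\bP^3$, the residues
\[
\omega_i=\Res\frac{x_i\,\Omega}{QC},\qquad i=1,\ldots,4,
\]
form a basis of $H^0(Y,K_Y)$. We set $\omega=\omega_1\wedge\cdots\wedge\omega_4$.

Consider the cubics $F_c+t^2G$ with $G=x_0q+c$ singular at $p$. They correspond to
\begin{equation}\label{eq:family}
Q=Q_0+t^2q,\qquad C=C_0+t^2c .
\end{equation}
For $t=0$ the scheme $Y$ is a ribbon supported on the twisted cubic $R'=\{(a^3:a^2b:ab^2:b^3)\}$. We have $G|_R=b^2h$, where
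\[
h=a^4\,q|_{R'}+b\,c|_{R'} .
\]
The linear map $(q,c)\mapsto h$ is onto the space of binary forms of degree $10$. The link between ribbons and normal directions to the hyperelliptic locus is due to Fong \cite{Fon93}. We need it in the following explicit form.

\begin{lemma}\label{lem:family}
Let $T_0$ be the set of triples $(0,q,c)$ such that $h$ has ten distinct roots. There is an open set $T$ in the space of triples $(t,q,c)$, with $T\cap\{t=0\}=T_0$, and a family $\calY\to T$ of smooth curves of genus $4$, with the following properties.
\begin{enumerate}
\item For $t\neq0$ the fiber is the curve $Y$ defined by \eqref{eq:family}. For $t=0$ it is the double cover of $R'$ branched at the roots of $h$.
\item The forms $t\omega_1,\ldots,t\omega_4$ extend to a basis of the Hodge bundle over $T$.
\item We have $\det Q=t^2\psi$, where $\psi|_{T_0}$ is a non-zero constant times $h(1,0)$.
\end{enumerate}
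\end{lemma}
\begin{proof}
The line $x_1=x_4=0$ does not meet $\{Q_0=C_0=0\}$. We restrict to the open set of parameters for which it does not meet $Y$, and work in two charts.

On the chart $x_4=1$ we take the coordinates $s=x_3$, $n=x_1-sx_2$ and $z=x_2-s^2$. Then $R'=\{n=z=0\}$ and
\[
Q=z+t^2q,\qquad C+x_2^2Q=-n^2+t^2(x_2^2q+c).
\]
On the chart $x_1=1$ we take $s=x_2$, $n=x_3-s^2$ and $z=-x_4+2sx_3-s^3$. Again $R'=\{n=z=0\}$, and
\[
C=z+t^2c,\qquad Q+sC=-n^2+t^2(q+sc).
\]
We pass to the deformation of $\bP^3$ to the normal bundle of $R'$, which in each chart is the substitution $n=ty$, $z=tw$. After division by powers of $t$, the equations become
\begin{equation}\label{eq:charts}
\{w=-tq,\ \ y^2=x_2^2q+c\}\qquad\text{and}\qquad\{w=-tc,\ \ y^2=q+sc\}.
\end{equation}
These are complete intersections with no component in $\{t=0\}$. So they are the two charts of the closure $\calY$ of the part $t\ne0$ of the family. The equations show that $\calY$ is finite over the family of the schemes $Y$. Hence it is projective over the base. For $t=0$ the equations read $w=0$, $y^2=h(s,1)$ and $w=0$, $y^2=h(1,s)$. We let $T$ be the open set over which $\calY$ is smooth of relative dimension one. This proves (1).

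In the first chart $\Omega=\pm\,ds\,dn\,dz=\pm\, t^2\,ds\,dy\,dw$, so
\[
t\omega_i=\pm\Res\frac{x_i\,ds\,dy\,dw}{(w+tq)(y^2-x_2^2q-c)} .
\]
This is $x_i$ times a generator of $\omega_{\calY/T}$. The same holds in the second chart. For $t=0$ these four forms are, up to a constant, the forms $s^j\,ds/y$ with $0\leqslant j\leqslant 3$. This proves (2).

The quadric $Q_0$ has rank $3$ and vertex $(1:0:0:0)$. So $\det(Q_0+t^2q)$ is a non-zero constant times $t^2q(1,0,0,0)$, up to terms of higher order in $t$. Since $q(1,0,0,0)=h(1,0)$, we obtain (3).
\end{proof}

Let $\varphi\colon T\to\calM_4$ be the moduli map of $\calY$.

\begin{proposition}\label{prop:valuation}
The map $\varphi$ lifts to a dominant map $\widehat\varphi\colon T\to\widehat{\calM}_4$ such that $\widehat\varphi^{\,*}\calE=T_0$ and $T_0$ dominates $\calE$. Consequently, every divisor $D$ on $\calM_4$ satisfies
\[
\mult_{\calH}D=\ord_{T_0}(\varphi^*D).
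\]
\end{proposition}
\begin{proof}
As a set, $\varphi^{-1}(\calH)=T_0$. We claim that the same holds as schemes. Fix $(0,q,c)\in T_0$ and restrict $\calY$ to $\Spec\bC[t]/(t^2)$, keeping $q$ and $c$ constant. It suffices to show that this first order deformation is not hyperelliptic. By the proof of Lemma \ref{lem:family}, its canonical map in the basis $t\omega_i$ is the given map to $\bP^3$. If the deformation were hyperelliptic, this map would factor through a first order deformation of $R'$. In the first chart, such a deformation satisfies an equation $n=t\nu(s)$. Since $n=ty$, we would get $y=\nu(s)$ on the curve $y^2=h(s,1)$, which is impossible. So the ideal of $\calH$ pulls back to $(t)$. This gives the lift $\widehat\varphi$, with $\widehat\varphi^{\,*}\calE=T_0$.

Let $W\subset\calE$ be the closure of $\widehat\varphi(T_0)$. It is irreducible and dominates $\calH$. Suppose that $W\ne\calE$, so that $\dim W=\dim\calH$. The divisor $\{\psi=0\}$ has no component in $T_0$, and away from $T_0$ it maps into $\Theta\setminus\calH$. Hence $\widehat\varphi$ maps it into $\widehat\Theta$. Its intersection with $T_0$ is $\{h(1,0)=0\}$, which still dominates $\calH$. Thus $W\cap\widehat\Theta$ dominates $\calH$, and so $W\subset\widehat\Theta$. By Lemma \ref{lem:branches}, the map $T_0\to\widehat\Theta\cap\calE$ then selects a root of $h$ for every point of $T_0$. This is impossible, since $\{h=0\}\subset T_0\times\bP^1$ is irreducible of degree $10$ over $T_0$.

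Hence $W=\calE$. The closure of $\widehat\varphi(T)$ is irreducible and strictly contains $\calE$, so $\widehat\varphi$ is dominant. The formula follows, because the strict transform of $D$ does not contain $\widehat\varphi(T_0)$.
\end{proof}

\subsection{Restriction of invariants to nodal cubics}
Let $I$ be an invariant of degree $d$ which is not divisible by $\Delta$. Every singular cubic is equivalent to one of the form $x_0Q+C$, so the polynomial $I_0(Q,C)=I(x_0Q+C)$ is non-zero. It is invariant under $\SL_4$. It is also invariant under $C\mapsto C+\ell Q$ for every linear form $\ell$, by the substitution $x_0\mapsto x_0+\ell$. The substitution $\mathrm{diag}(\tau^4,\tau^{-1},\tau^{-1},\tau^{-1},\tau^{-1})$ sends $(Q,C)$ to $(\tau^2Q,\tau^{-3}C)$, so $I_0$ is bihomogeneous of bidegree $(3d/5,2d/5)$. Therefore the divisor of $I_0$ on $U$ descends to $\calM_4\setminus\calH$. Let $D_I$ be its closure in $\calM_4$.

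\begin{proposition}\label{prop:restriction}
The effective divisor $D_I$ has class $\frac{9d}{5}\lambda$, and $\mult_{\calH}D_I\geqslant2m(I)$. Equality holds if $\mathrm{in}(I)$ is non-zero at a general binary form with a double root.
\end{proposition}
\begin{proof}
The polynomial $\det Q$ is irreducible of bidegree $(4,0)$, and its divisor on $U$ is the pullback of $\Theta$. The generator $\omega$ of $\lambda$ has bidegree $(-4,-4)$. Both are invariant under $\SL_4$ and under $C\mapsto C+\ell Q$. Hence
\[
\sigma=I_0^{20}\,(\det Q)^{-d}\,\omega^{2d}
\]
has the same invariance, and it has bidegree $(12d-4d-8d,\ 8d-8d)=(0,0)$. It therefore descends to a rational section of $\lambda^{\otimes 2d}$ on $\calM_4$, with divisor $20D_I-d\,\Theta$. By \eqref{eq:theta} we get $20[D_I]=36d\lambda$, which is the first assertion.

Now apply Proposition \ref{prop:valuation} to the divisor of $\sigma$. By Lemma \ref{lem:family}, the orders of $\det Q$ and of $\omega$ along $T_0$ are $2$ and $-4$. Since $\mult_{\calH}\Theta=10$, we find
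\[
20\mult_{\calH}D_I-10d=20\ord_{t}I(F_c+t^2G)-2d-8d,
\]
where $G$ is a general cubic singular at $p$. So $\mult_{\calH}D_I=\ord_tI(F_c+t^2G)$. This is at least $2m(I)$, with equality when $\mathrm{in}(I)(G)\neq0$. Finally, $G|_R=b^2h$ is a general binary form with a double root, up to the action of $\SL_2$.
\end{proof}

\begin{theorem}\label{thm:invariants}
Let $I$ be an invariant of degree $d$.
\begin{enumerate}
\item If $\Delta$ does not divide $I$, then $m(I)\leqslant 9d/34$.
\item In general $m(I)\leqslant 11d/40$, with equality if and only if $I$ is a constant times a power of $\Delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1), Proposition \ref{prop:restriction} and Theorem \ref{thm:M4} give
\[
2m(I)\leqslant\mult_{\calH}D_I\leqslant\frac{5}{17}\cdot\frac{9d}{5}=\frac{9d}{17}.
\]
For (2), write $I=\Delta^jI'$ with $I'$ prime to $\Delta$ and of degree $d'=d-80j$. Note that $9/34<11/40$. By Lemma \ref{lem:22} and (1),
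\[
m(I)\leqslant22j+\frac{9d'}{34}\leqslant\frac{11}{40}(80j+d'),
\]
and $m(I)=11d/40$ if and only if $d'=0$.
\end{proof}

\section{Cones of divisors via the period map}\label{sec:ball}

\subsection{Comparison of the GIT quotient and the ball quotient}
Let $\widehat\bP$ be the blow-up of $\bP(V)$ along the closure of the orbit of $F_c$. Let $E$ be the exceptional divisor over this orbit, and let $\widehat\Delta$ be the strict transform of the discriminant. The fiber of $E$ over $F_c$ is the projective space of binary forms of degree $12$. We recall the results that we need.

\begin{theorem}[Allcock--Carlson--Toledo \cite{ACT11}; see also \cite{LS07}]\label{thm:ACT}
There is a Hermitian lattice $\Lambda$ of signature $(10,1)$ over the Eisenstein integers, with associated ball $\bB^{10}$ and projective unitary group $\Gamma$, such that the following hold.
\begin{enumerate}
\item The stable locus $\widehat\bP^s\subset\widehat\bP$ contains the cubics with at worst $A_1,\ldots,A_4$ singularities, and the points of $E$ whose binary form has no root of multiplicity $\geqslant 6$. The period map extends to a geometric quotient $\pi\colon\widehat\bP^s\to\calM=\bB^{10}/\Gamma$.
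\item The divisors $D_n=\pi(\widehat\Delta\cap\widehat\bP^s)$ and $D_h=\pi(E\cap\widehat\bP^s)$ are the images of the mirrors $r^\perp$ of two $\Gamma$-stable sets of roots $r\in\Lambda$, the nodal and the chordal roots. For each nodal root, $\Gamma$ contains the complex reflection of order $3$ in its mirror.
\item On the moduli space of smooth cubics, the period map is an isomorphism of orbifolds onto $\calM\setminus(D_n\cup D_h)$.
\end{enumerate}
\end{theorem}

The variety $\calM$ has finite quotient singularities, so it is $\bQ$-factorial. Its Baily--Borel compactification adds finitely many points. We write $\Eff(\calM)$ for the cone in $\Pic(\calM)_\bR$ generated by effective divisors, and $\Mov(\calM)$ for the cone generated by divisors whose linear system has no fixed component. Both cones will turn out to be closed.

\begin{lemma}\label{lem:onemirror}
Let $x\in\widehat\Delta$ be one of the following points:
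\begin{enumerate}
\item[(a)] a cubic $x_0Q+C$ with $(Q,C)\in U$ and $\det Q\neq0$, such that the curve $Y$ has no non-trivial automorphism;
\item[(b)] a general point of $\widehat\Delta\cap E$.
\end{enumerate}
Then $x$ is stable and has trivial stabilizer in $\PGL_5$. Moreover, each point of $\bB^{10}$ over $\pi(x)$ lies on exactly one nodal mirror.
\end{lemma}
\begin{proof}
In case (a) the cubic has a node at $p$. It has no other singular point, because such a point would project to a singular point of $Y$. So $x$ is stable and $\widehat\Delta$ is smooth at $x$. An automorphism of the cubic fixes $p$ and acts trivially on $Y$, hence on $\bP^3$. After scaling, it fixes $x_1,\ldots,x_4$ and sends $x_0$ to $\alpha x_0+\ell$. Since $Q$ does not divide $C$, we get $\alpha=1$ and $\ell=0$.

In case (b), Lemma \ref{lem:22} shows that $x$ is a general binary form with a double root, and that $\widehat\Delta$ is smooth and transversal to $E$ at $x$. So $x$ is stable. Its stabilizer is a subgroup of $\PGL_2$ preserving eleven general points, and hence is trivial.

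In both cases it follows that $\calM$ and $D_n$ are smooth at $\pi(x)$, and that $D_n+D_h$ has normal crossings there. Let $\zeta\in\bB^{10}$ lie over $\pi(x)$. The smooth cubics near $x$ have no automorphisms. By Theorem \ref{thm:ACT}(3), the local Galois cover $(\bB^{10},\zeta)\to(\calM,\pi(x))$ is unramified outside $D_n+D_h$. Its group $\Gamma_\zeta$ is therefore abelian. Since $D_n$ is locally irreducible, $\Gamma_\zeta$ permutes the nodal mirrors through $\zeta$ transitively. The subgroups generated by the reflections of order $3$ in these mirrors are thus conjugate in an abelian group. So they coincide, and there is only one mirror.
\end{proof}

\subsection{The effective cone}
The stabilizer of a general point of $\widehat\Delta$ or of $E$ is trivial, so $\pi^*D_n=\widehat\Delta$ and $\pi^*D_h=E$ on $\widehat\bP^s$. For an invariant $I$ of degree $d$, let $Z_I$ be the effective $\bQ$-divisor on $\calM$ whose pullback is the strict transform of $\{I=0\}$. Since $\SL_5$ has no characters, every effective divisor on $\calM$ not containing $D_h$ is a positive rational multiple of some $Z_I$. The divisor of the rational function $I^{80}/\Delta^d$ and Lemma \ref{lem:22} give
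\begin{equation}\label{eq:class}
80\,Z_I\sim_\bQ d\,D_n+\big(22d-80\,m(I)\big)D_h .
\end{equation}
So $D_n$ and $D_h$ span $\Pic(\calM)_\bQ$. They are linearly independent, because a rational function on $\bP(V)$ whose divisor is a multiple of the discriminant is constant.

\begin{theorem}\label{thm:eff}
We have $\Eff(\calM)=\bR_{\geqslant0}D_n+\bR_{\geqslant0}D_h$. For $k\geqslant1$, the only effective divisor $\bQ$-linearly equivalent to $kD_n$ is $kD_n$.
\end{theorem}
\begin{proof}
Let $Z$ be a prime divisor different from $D_n$ and $D_h$. It is a multiple of $Z_I$ for an invariant $I$ of degree $d>0$ prime to $\Delta$. By Theorem \ref{thm:invariants} we have $0\leqslant m(I)\leqslant9d/34$. So \eqref{eq:class} shows that $Z$ is $\bQ$-linearly equivalent to a positive multiple of
\begin{equation}\label{eq:range}
D_n+\beta D_h\qquad\text{with}\qquad \frac{14}{17}\leqslant\beta\leqslant22 .
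\end{equation}
Both statements follow.
\end{proof}

\subsection{A Poincar\'e series and the moving cone}
It remains to realize the value $\beta=14/17$. Let $L$ denote the automorphic $\bQ$-line bundle of weight one on $\calM$. It is ample.

\begin{proposition}\label{prop:sharp}
There is an invariant $I$ of some degree $d>0$, prime to $\Delta$, such that $m(I)=9d/34$ and $Z_I\in\Mov(\calM)$.
\end{proposition}
\begin{proof}
Let $k$ be a large multiple of $6$. Following \cite{Loo03}, we consider on the affine cone over $\bB^{10}$ the series
\[
P(\zeta)=\sum_{r\ \text{nodal root}}\langle\zeta,r\rangle^{-k}.
\]
The roots have a fixed norm and $\zeta^\perp$ is positive definite. So the number of roots with $|\langle\zeta,r\rangle|\leqslant X$ is $O(X^{22})$ as $X\to\infty$, locally uniformly in $\zeta$. Hence $P$ converges to a meromorphic automorphic form of weight $k$, holomorphic away from the nodal mirrors. Near a point which lies on exactly one nodal mirror $r^\perp$, it is the sum of $6\langle\zeta,r\rangle^{-k}$ and a holomorphic function. The divisor of zeros of $P$ does not pass through such a point.

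This divisor of zeros descends to an effective $\bQ$-divisor $Z$ on $\calM$. It is algebraic by the theorems of Remmert--Stein and Chow, applied to the Baily--Borel compactification. By Lemma \ref{lem:onemirror}, $Z$ avoids $\pi(x)$ for all points $x$ of type (a) or (b). In particular it contains neither $D_n$ nor $D_h$. We have
\[
Z\sim_\bQ kL+eD_n\qquad\text{for some } e>0 .
\]
This class is non-zero by Theorem \ref{thm:eff}, so $Z\neq0$. A multiple of $Z$ is linearly equivalent to the sum of a general very ample divisor and a multiple of $D_n$. This sum has no component in common with $Z$. Hence $Z\in\Mov(\calM)$.

Let $I$ be an invariant such that $Z_I$ is a positive multiple of $Z$. It is prime to $\Delta$ and has degree $d>0$. Curves with non-trivial automorphisms form a locus of codimension at least $2$ in $\calM_4$. So the general point of any prime divisor other than $\Theta$ gives a cubic of type (a), at which $I$ does not vanish. Therefore $D_I$ is a multiple of $\Theta$. Since $Z$ also avoids the images of the points of type (b), the form $\mathrm{in}(I)$ is non-zero at a general binary form with a double root. Thus equality holds both in Proposition \ref{prop:restriction} and in Theorem \ref{thm:M4}(2), and
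\[
2m(I)=\mult_{\calH}D_I=\frac{5}{17}\cdot\frac{9d}{5}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:mov}
We have $\Mov(\calM)=\bR_{\geqslant0}(D_n+22D_h)+\bR_{\geqslant0}(17D_n+14D_h)$.
\end{theorem}
\begin{proof}
A linear system without fixed components has a member containing neither $D_n$ nor $D_h$. By \eqref{eq:range}, its class lies in the stated cone.

Conversely, the chordal cubic is semistable \cite{All03}, so there are invariants of positive degree with $m(I)=0$. By \eqref{eq:class}, the class $D_n+22D_h$ is then a positive multiple of the pullback of the ample class of $\bP(V)/\!\!/\SL_5$. It is semiample, and hence lies in $\Mov(\calM)$. For the invariant of Proposition \ref{prop:sharp}, formula \eqref{eq:class} gives $80Z_I\sim_\bQ\frac{d}{17}(17D_n+14D_h)$. So the second generator lies in $\Mov(\calM)$ as well.
\end{proof}

\begin{remark}
The results can be restated in terms of slopes by means of the relation $48L\sim_\bQ D_n+14D_h$ (cf. \cite{CML09}), which we have not used. Let $a,b>0$ be rational numbers. The class $aL-bD_h$ is effective if and only if $a/b\geqslant24/7$, and it is moving if and only if $a/b\geqslant51/14$. The relation also gives an independent check of the constant $9/34$. The map $\bB^{10}\to\calM$ has ramification index $3$ along the nodal mirrors, so the divisor $Z$ of Proposition \ref{prop:sharp} has class
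\[
k\Big(L+\frac13D_n\Big)=\frac{k}{48}\,(17D_n+14D_h),
\]
in agreement with the computation on $\calM_4$.
\end{remark}

\begin{thebibliography}{CMJL12}

\bibitem[All03]{All03} D.~Allcock, \emph{The moduli space of cubic threefolds}, J. Algebraic Geom. \textbf{12} (2003), 201--223.

\bibitem[ACT11]{ACT11} D.~Allcock, J.~A. Carlson and D.~Toledo, \emph{The moduli space of cubic threefolds as a ball quotient}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~985.

\bibitem[BFZ25]{BFZ25} I.~Barros, L.~Flapan and R.~Zuffetti, \emph{Extremal divisors on moduli spaces of K3 surfaces}, arXiv:2504.16730.

\bibitem[BHK26]{BHK26} I.~Barros, S.~He and P.~Kiefer, \emph{Finite generation of Noether--Lefschetz divisors and the slope of the moduli space of cubic fourfolds}, arXiv:2602.08463.

\bibitem[BM19]{BM19} J.~H. Bruinier and M.~M\"oller, \emph{Cones of Heegner divisors}, J. Algebraic Geom. \textbf{28} (2019), 497--517.

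\bibitem[CMJL12]{CMJL12} S.~Casalaina-Martin, D.~Jensen and R.~Laza, \emph{The geometry of the ball quotient model of the moduli space of genus four curves}, Compact moduli spaces and vector bundles, Contemp. Math., vol. 564, Amer. Math. Soc., 2012, pp.~107--136.

\bibitem[CML09]{CML09} S.~Casalaina-Martin and R.~Laza, \emph{The moduli space of cubic threefolds via degenerations of the intermediate Jacobian}, J. Reine Angew. Math. \textbf{633} (2009), 29--65.

\bibitem[Col82]{Col82} A.~Collino, \emph{The fundamental group of the Fano surface. I, II}, Algebraic threefolds (Varenna, 1981), Lecture Notes in Math., vol. 947, Springer, 1982, pp.~209--220.

\bibitem[DPS94]{DPS94} J.-P. Demailly, T.~Peternell and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[Fab99]{Fab99} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, Moduli of curves and abelian varieties, Aspects Math., vol. E33, Vieweg, 1999, pp.~109--129.

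\bibitem[FP00]{FP00} C.~Faber and R.~Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. \textbf{139} (2000), 173--199.

\bibitem[Fon93]{Fon93} L.-Y. Fong, \emph{Rational ribbons and deformation of hyperelliptic curves}, J. Algebraic Geom. \textbf{2} (1993), 295--307.

\bibitem[Fuj78]{Fuj78} T.~Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan \textbf{30} (1978), 779--794.

\bibitem[Har83]{Har83} J.~Harer, \emph{The second homology group of the mapping class group of an orientable surface}, Invent. Math. \textbf{72} (1983), 221--239.

\bibitem[Loo03]{Loo03} E.~Looijenga, \emph{Compactifications defined by arrangements. I. The ball quotient case}, Duke Math. J. \textbf{118} (2003), 151--187.

\bibitem[LS07]{LS07} E.~Looijenga and R.~Swierstra, \emph{The period map for cubic threefolds}, Compos. Math. \textbf{143} (2007), 1037--1049.

\bibitem[Nag90]{Nag90} D.~S. Nagaraj, \emph{On the moduli of curves with theta-characteristics}, Compositio Math. \textbf{75} (1990), 287--297.

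\bibitem[Pet15]{Pet15} A.~Peterson, \emph{Modular forms on the moduli space of polarised K3 surfaces}, arXiv:1511.06887.

\bibitem[Tei88]{Tei88} M.~Teixidor i Bigas, \emph{The divisor of curves with a vanishing theta-null}, Compositio Math. \textbf{66} (1988), 15--22.

\end{thebibliography}

\end{document}
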